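\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newtheorem*{notat}{Notation and conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\sym}{\mathbb{S}}
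\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\overline{M}}
\newcommand{\Ph}{\overline{\Phi}}
\newcommand{\hg}{\mathfrak{e}}
\newcommand{\ev}{\mathrm{ev}}
\renewcommand{\phi}{\varphi}

\title{Betti numbers of stable map spaces to Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a Schubert variety in a flag variety $G/P$ of finite or symmetrizable Kac--Moody type. The moduli spaces $\M_{0,n}(Y,\beta)$ of genus $0$ stable maps are in general reducible, with components of different dimensions. We prove that their rational cohomology is nevertheless pure, and we determine their Hodge and Betti numbers, with the action of the symmetric group, for all $Y$, $n$ and $\beta$. Purity holds more generally for every projective variety on which a positively graded unipotent group acts linearly with finitely many orbits.
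\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's spaces of stable maps \cite{Kon95} are the standard compactifications of spaces of rational curves. Let $Y$ be a complex projective variety and let $\beta\in H_2(Y,\Z)$. A genus $0$ stable map of class $\beta$ consists of a nodal tree $C$ of projective lines, distinct smooth points $x_1,\dots,x_n\in C$, and a morphism $f\colon C\to Y$ with $f_*[C]=\beta$, such that $(C,x,f)$ has finitely many automorphisms. These objects have a projective coarse moduli space $\M_{0,n}(Y,\beta)$; see \cite{FP97}.

Most of what is known about the cohomology of these spaces concerns convex targets, for which the moduli stack is smooth. Getzler and Pandharipande \cite{GP06} computed the Betti numbers in all degrees for projective spaces, and Bagnarol \cite{Bag19} did so for Grassmannians. For flag varieties, Manin \cite{Man98} had earlier computed an orbifold variant of the Poincar\'e polynomial. Oprea constructed Bia{\l}ynicki-Birula decompositions of the smooth stacks \cite{Opr06a}, which were used for computations in low degree in \cite{Lop14,Zhu16}. He also proved that the cohomology is tautological for flag varieties of type $A$ \cite{Opr06b}. According to the recent preprint \cite{Li26}, which we do not use, flag varieties are the only rationally connected convex varieties.

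The method of \cite{GP06,Bag19} meets two obstacles when the target is not homogeneous. First, it computes a class in the Grothendieck group of mixed Hodge structures. This class determines the Betti numbers when the cohomology is pure, and purity is deduced there from smoothness. It can fail already for lines on a smooth Fano threefold with a torus action having finitely many fixed points (Remark \ref{nonexample}). Second, the evaluation maps are no longer fibrations, so the class of a boundary stratum is not a product of contributions of the components of the curve.

In this paper we overcome both obstacles for all Schubert varieties. Their stable map spaces are far from smooth. For instance, the cone over a twisted cubic is a Schubert variety of type $G_2$. Its space of stable maps of degree $2$ has a component of dimension $3$, formed by double covers of rulings, and a component of dimension $2$, formed by pairs of rulings.

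Our first main result (Theorem \ref{purity}) is that $H^i(\M_{0,n}(Y,\beta),\Q)$ is pure of weight $i$, for all $i,n,\beta$, whenever a positively graded unipotent group acts linearly on $Y$ with finitely many orbits. The target may be singular, non-normal or reducible. For Schubert varieties we also show that the homology is spanned by algebraic cycles, and that restriction to the space of maps to a smaller Schubert variety is surjective in cohomology.

Our second main result (Theorem \ref{main}) gives the $\sym_n$-equivariant Poincar\'e polynomials of $\M_{0,n}(Y,\beta)$ for every finite union $Y$ of Schubert varieties in a symmetrizable Kac--Moody flag variety. They are obtained from a system of recursive equations, one for each Schubert cell, whose coefficients are read off from a product in the Hecke algebra. For $Y=G/P$ of finite type the system reduces to one explicit equation, which covers the cases of \cite{GP06,Bag19}. There is a similar equation for based stable maps to simply laced affine Grassmannians. All results concern rational coefficients, and we do not give a presentation of the cohomology rings.

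The idea behind purity is that the moduli space is singular only in the repelling directions of a $\Gm$-action. We show that the obstructions at a fixed stable map have strictly negative weights, so that the attracting sets are orbifolds. Decompositions of singular varieties into attracting sets were studied by Carrell and Goresky \cite{CG83}, and graded obstruction spaces were used for Hilbert schemes of points by Jelisiejew \cite{Jel19}. Our weight estimate is in the spirit of Teleman's quantization theorem \cite{Tel00}. Once purity is known, we count points over finite fields. The count adapts the tree arguments of \cite{Man98,GP06,Bag19}, with one generating function for each cell. It combines them with the classical computation of the constant term of an Eisenstein series \cite{Har74}, in the Iwahori form due to Casselman \cite{Cas80}.

Section \ref{counts} sets up the generating functions. Section \ref{pure} proves purity. Section \ref{morphisms} counts morphisms from $\pr^1$ to a Schubert variety, keeping track of the cells that they meet. Section \ref{betti} derives the Betti numbers and works out examples.

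\begin{notat}
Varieties are complex and reduced, and need not be irreducible. Cohomology has rational coefficients. A variety is \emph{pure} if $H^i_c$ is a pure Hodge structure of weight $i$ for every $i$.

A representation of $\Gm$ is \emph{positive} (resp.\ \emph{negative}) if all its weights are $>0$ (resp.\ $<0$). Limits are taken as $t\to0$, and functions carry the dual action. Thus an attracting tangent direction has positive weight, and a coordinate in that direction has negative weight.

We write $L_Y$ for the cotangent complex of $Y$. Pullbacks and fibres of complexes are derived.
\end{notat}

\section{Symmetric functions and point counts}\label{counts}

Let $\mathcal A=\Q[\LL^{\pm1},(\LL^k-1)^{-1}:k\ge1]$. Let $\mathcal R$ be the ring of power series over $\mathcal A$ in the power sums $p_1,p_2,\dots$ and in finitely many variables $z_i$, which record curve classes. We set $\deg p_k=k$ and $\deg z_i=1$. The Adams operation $\psi_d$ is the continuous ring endomorphism given by $\LL\mapsto\LL^d$, $p_k\mapsto p_{dk}$ and $z_i\mapsto z_i^d$.

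\begin{de}
For $y\in\mathcal R$ with constant term $1$ and $c\in\Z[\LL]$, put
\[
y^{c}:=\prod_{d\ge1}(\psi_d\,y)^{N_d(c)},\qquad N_d(c):=\frac1d\sum_{e\mid d}\mu(d/e)\,\psi_e(c),
\]
where $\mu$ is the M\"obius function and the powers on the right are binomial series.
\end{de}

This operation is multiplicative in $y$, and $y^{\LL+1}=y\cdot y^{\LL}$. At $\LL=q$, the exponents $N_d(\LL)$ and $N_d(\LL+1)$ count the closed points of degree $d$ of $\aff^1_{\F_q}$ and $\pr^1_{\F_q}$. The formula for the zeta function of $\aff^1$ therefore gives
\begin{equation}\label{zeta}
(1-\LL^kz^\beta)^{\LL}=1-\LL^{k+1}z^\beta .
\end{equation}

A projective variety $X$ is \emph{pure Tate} if its odd cohomology vanishes and each $H^{2i}(X)$ is of type $(i,i)$. If $\sym_n$ acts on such a variety, we set
\[
\hg(X):=\sum_i\ch\bigl(H^{2i}(X)\bigr)\LL^i\in\mathcal R ,
\]
where $\ch$ is the Frobenius characteristic. This is the Hodge--Grothendieck characteristic of \cite{Bag19}.

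Now let $X$ be a projective scheme over $\Z[1/\nu]$ with an action of $\sym_n$. For a prime power $q$ coprime to $\nu$, put
\[
\#_q(X):=\frac1{n!}\sum_{\sigma\in\sym_n}\#\{x\in X(\overline\F_q)\mid\sigma\,\mathrm{Fr}_q(x)=x\}\;p_\sigma ,
\]
where $p_\sigma$ is the product of the $p_k$ over the cycle lengths $k$ of $\sigma$.

\begin{lmm}\label{katz}
Suppose that $X_\C$ is pure, and that there is $e\in\mathcal A[p_1,\dots,p_n]$ whose value at $\LL=q$ is $\#_q(X)$ for all $q$ coprime to $\nu$. Then $X_\C$ is pure Tate and $\hg(X_\C)=e$.
\end{lmm}

\begin{proof}
For a subgroup $\Sigma\subseteq\sym_n$, let $e_\Sigma\in\mathcal A$ be the Hall inner product of $e$ with $\ch(\mathrm{Ind}_\Sigma^{\sym_n}\Q)$. Then $\#(X/\Sigma)(\F_q)=e_\Sigma(q)$. A rational function with integer values at infinitely many integers is a polynomial, so $e_\Sigma$ is a polynomial.

Katz's theorem \cite[Appendix]{HRV08} states that if the point counts of a scheme are given by a polynomial in $q$, then its Hodge--Deligne polynomial is the same polynomial in the product of the two variables. The space $H^i(X_\C/\Sigma)=H^i(X_\C)^\Sigma$ is pure of weight $i$. Taking $\Sigma$ trivial, we see that $X_\C$ is pure Tate. In general we get $e_\Sigma=\sum_i\dim H^{2i}(X_\C)^\Sigma\,\LL^i$. The characters induced from Young subgroups span the class functions, so $e=\hg(X_\C)$.
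\end{proof}

We shall apply the lemma to spaces of stable maps to a projective scheme over $\Z[1/\nu]$. When $\nu$ is sufficiently divisible in terms of $\beta$, the moduli stack is Deligne--Mumford and has a projective coarse space \cite{AO01}. The $\F_q$-points of such a stack above a given $\F_q$-point of its coarse space have total mass $\sum1/\#\Aut=1$. Applying this to the twists by $\sigma\in\sym_n$, we get
\begin{equation}\label{mass}
\#_q\bigl(\M_{0,n}(Y,\beta)\bigr)=\sum_{(C,\Delta,f)}\frac{\prod_{x\in\Delta}p_{\deg x}}{\#\Aut(C,\Delta,f)} .
\end{equation}
The sum runs over stable maps of class $\beta$ over $\F_q$ whose markings form an unordered \'etale divisor $\Delta$ of degree $n$. The same formula holds with an additional rational marking whose image is prescribed.

It is convenient to fix a bound $D$, to neglect all terms of degree $>D$, and to choose $\nu$ accordingly. A \emph{counting series} is a family $y=(y(q))_q$ of elements of $\Q[\![p,z]\!]$, indexed by the prime powers coprime to $\nu$. We define $(\psi_d\,y)(q)$ by substituting $p_k\mapsto p_{dk}$ and $z_i\mapsto z_i^d$ in $y(q^d)$. Then $y^c$ is defined as before. Evaluation at $\LL=q$ embeds $\mathcal R$ in the ring of counting series, compatibly with these operations.

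\section{Purity of spaces of genus $0$ stable maps}\label{pure}

\subsection{Varieties of Schubert type}\label{type}

\begin{de}
Let $U$ be a unipotent group on which $\Gm$ acts by automorphisms, in such a way that its Lie algebra $\mathfrak u$ is positive. Let $V$ be a finite-dimensional representation of $U\rtimes\Gm$. A closed invariant subvariety $Y\subseteq\pr(V)$ is \emph{of Schubert type} if it consists of finitely many $U$-orbits.
\end{de}

Here is the main example; we refer to \cite{Kum02} for the background. Let $G$ be a symmetrizable Kac--Moody group, possibly of finite type. Let $T\subset B$ be its standard torus and Borel subgroup, $(\alpha_i)_{i\in I}$ its simple roots, and $W$ its Weyl group. Let $P$ be the parabolic subgroup attached to $J\subseteq I$, and let $W^J$ be the set of minimal representatives of $W/W_J$. The Schubert cells are $O_v=B\dot vP/P\cong\aff^{\ell(v)}$, for $v\in W^J$. For a finite subset $\Omega\subseteq W^J$ which is closed downwards in the Bruhat order, put
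\[
Y_\Omega:=\bigcup_{v\in\Omega}O_v\subseteq G/P .
\]
Schubert varieties correspond to the sets $\Omega$ with a greatest element.

Embed $G/P$ in the projective space of a highest weight module. Then $Y_\Omega$ spans a finite-dimensional $B$-submodule, on which the unipotent radical of $B$ acts through a unipotent algebraic group $U$. Any cocharacter of $T$ which is positive on all simple roots makes $Y_\Omega$ a variety of Schubert type.

There are other examples. The closure of the image of $(a,b)\mapsto[1:a:b:a^2:a^3+b^2]$ is a quartic del Pezzo surface with a $D_5$ singularity. The translations of $\aff^2$, graded by the weights $(2,3)$, act on it with three orbits.

For the rest of this section, $Y$ is any variety of Schubert type.

\begin{lmm}\label{slice}
Let $O\subseteq Y$ be a $U$-orbit.
\begin{enumerate}
\item[(i)] The orbit $O$ contains a unique $\Gm$-fixed point $y$, and $O=\{p\in Y\mid\lim tp=y\}$.
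\item[(ii)] Let $\mathfrak w\subseteq\mathfrak u$ be a graded complement to the stabilizer $\mathfrak u_y$. There is a $\Gm$-stable affine subscheme $S\subseteq Y$ containing $y$ such that the ideal of $y$ in $\OO(S)$ is positive and the map $\mathfrak w\times S\to Y$, $(\xi,s)\mapsto\exp(\xi)s$, is \'etale at $(0,y)$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) The connected group $U\rtimes\Gm$ permutes the finitely many $U$-orbits, so it preserves each of them. The stabilizer of a point of $O$ therefore surjects onto $\Gm$, and so contains a conjugate of $\Gm$. Hence $O$ contains a fixed point $y$. For $g\in U$ we have $\lim tgy=\lim(tgt^{-1})y=y$. Since the orbits cover $Y$, this proves (i).

(ii) Identify a $\Gm$-stable standard affine chart around $y$ with the representation $T_y\pr(V)$. Let $N=N_{<0}\oplus N_{\ge0}$ be a graded complement to $T_yO$, and let $S'=Y\cap N$ be the scheme-theoretic intersection. The map $\mathfrak w\times N\to\pr(V)$, $(\xi,s)\mapsto\exp(\xi)s$, is \'etale at $(0,y)$. The preimages of $Y$ and $O$ are $\mathfrak w\times S'$ and $\mathfrak w\times(O\cap N)$. Thus $S'$ is reduced at $y$, and $y$ is isolated in $O\cap N$.

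A point of $S'\cap N_{\ge0}$ flows to its projection to $N_0$, which is a fixed point of $Y$. There are finitely many fixed points, so the points of $S'\cap N_{\ge0}$ near $y$ flow to $y$ and lie in $O$. Hence $y$ is isolated in $S'\cap N_{\ge0}$.

The subspace $N_{\ge0}$ is cut out by the coordinates of positive weight. It follows that $\widehat\OO_{S',y}$ is generated by finitely many monomials as a module over the power series ring in these coordinates. Its weight vectors of weight $\le0$ therefore span a finite-dimensional space. So the powers of any coordinate of weight $\le0$ are linearly dependent in $\widehat\OO_{S',y}$, and that coordinate is nilpotent. It is zero because the ring is reduced. Thus $S'$ agrees near $y$ with $S:=Y\cap N_{<0}$.
\end{proof}

The infinitesimal action gives a morphism $L_Y\to\Omega_Y\to\mathfrak u^\vee\otimes\OO_Y$. Define a $\Gm$-equivariant complex $\mathcal K$ by the triangle
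\begin{equation}\label{triangle}
\mathcal K\to L_Y\to\mathfrak u^\vee\otimes\OO_Y\to\mathcal K[1].
\end{equation}
It is bounded above and has coherent cohomology. Since $Y$ has an equivariant ample line bundle, we may represent $\mathcal K$ by a bounded above complex of equivariant vector bundles.

\begin{cor}\label{fibres}
At every fixed point $y\in Y$, the representations $H^0(\mathcal K_y)$ and $H^{-1}(\mathcal K_y)$ are positive.
\end{cor}

\begin{proof}
By Lemma \ref{slice}, $(L_Y)_y\cong\mathfrak w^\vee\oplus(L_S)_y$, and the image of $\mathfrak u$ in $T_yY$ is the summand $\mathfrak w$. Hence $H^i(\mathcal K_y)\cong H^i((L_S)_y)$ for $i\le0$. For $i=0$ and $i=-1$, these are the spaces of generators and of relations in a minimal presentation of the positively graded algebra $\OO(S)$.
\end{proof}

\subsection{The weights of the obstructions}

\begin{lmm}\label{line}
Let $\Gm$ act nontrivially on $\pr^1$, with attracting fixed point $0$ and repelling fixed point $\infty$. Let $E$ be a bounded below complex of equivariant vector bundles. If $H^1(E_0)$ and $H^0(E_\infty)$ are negative, then $\HH^1(\pr^1,E)$ is negative.
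\end{lmm}

\begin{proof}
Let $\zeta$ be a coordinate with a zero at $0$ and a pole at $\infty$. It has negative weight. For $k\ge1$, put $E'=E(-k[0])$ and $E''=E(k[\infty]-k[0])$.

The complex $E/E'$ has a finite filtration with graded pieces $E_0\otimes\zeta^j$, for $0\le j<k$. So $\HH^1(E/E')$ is negative. The complex $E''/E'$ has a finite filtration with graded pieces $E_\infty\otimes\zeta^j$, for $1\le j\le k$. So $\HH^0(E''/E')$ is negative. Finally, $E''\cong E\otimes\zeta^k$ and $\HH^1(E)$ is finite-dimensional, so $\HH^1(E'')$ is negative for large $k$. The lemma follows from the exact sequences
\[
\HH^0(E''/E')\to\HH^1(E')\to\HH^1(E''),\qquad
\HH^1(E')\to\HH^1(E)\to\HH^1(E/E').\qedhere
\]
\end{proof}

The group $\Gm$ acts on $M:=\M_{0,n}(Y,\beta)$. Let $m=[(C,x,f)]$ be a fixed point, and let $\Gamma$ be the group of pairs $(t,\sigma)\in\Gm\times\Aut(C,x)$ with $f\circ\sigma=tf$. It is an extension of $\Gm$ by the finite group $A=\Aut(C,x,f)$. Its identity component $\Gamma^0$ is a one-dimensional torus which commutes with $A$, and $f$ is $\Gamma^0$-equivariant. We identify $\Gamma^0$ with $\Gm$ so that the projection $\Gamma^0\to\Gm$ is a positive power. This does not change the signs of weights.

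\begin{prop}\label{obstruction}
The representation $\Ext^1(f^*L_Y,\OO_C)$ of $\Gamma^0$ is negative.
\end{prop}

\begin{proof}
Let $E=(f^*\mathcal K)^\vee$. Since $H^1(C,\OO_C)=0$, the triangle \eqref{triangle} embeds $\Ext^1(f^*L_Y,\OO_C)$ in $\HH^1(C,E)$. By Corollary \ref{fibres}, $H^0(E_c)$ and $H^1(E_c)$ are negative at every fixed point $c\in C$.

The torus preserves each component $C_i$ and fixes each node. The normalization sequence gives an exact sequence
\[
\bigoplus_{c\text{ node}}H^0(E_c)\to\HH^1(C,E)\to\bigoplus_i\HH^1(C_i,E|_{C_i}),
\]
whose first term is negative. If $C_i$ is contracted, its image is a fixed point $y$, and $\HH^1(C_i,E|_{C_i})=H^{-1}(\mathcal K_y)^\vee$ is negative. If $C_i$ is not contracted, the torus acts nontrivially on it, because $Y$ has finitely many fixed points. Then Lemma \ref{line} applies.
\end{proof}

Let $R$ be the universal deformation ring of $(C,x,f)$. The reductive group $\Gamma$ acts on it, and $\widehat\OO_{M,m}=R^A$. Choose a $\Gamma$-equivariant presentation $R=\mathcal S/\mathfrak a$, where $(\mathcal S,\mathfrak m)$ is a power series ring whose variables are weight vectors, and $\mathfrak a\subseteq\mathfrak m^2$. Let $\mathfrak p\subseteq R$ be the ideal generated by the variables of positive weight. It is $A$-stable.

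\begin{cor}\label{regular}
The ring $R/\mathfrak p$ is the power series ring in the variables of weight $\le0$.
\end{cor}

\begin{proof}
Consider a deformation of $(C,x,f)$ over an Artin ring, and a small extension of that ring with kernel $\mathfrak b$. The pointed curve can always be lifted. Given a lift, the obstruction to lifting the map lies in $\Ext^1(f^*L_Y,\OO_C)\otimes\mathfrak b$ \cite[III.2.2.4]{Ill71}. Changing the lift changes this class by the image of the difference of the two lifts. Hence the cokernel $\mathrm{Ob}$ of
\[
\Ext^1\bigl(\Omega_C({\textstyle\sum}x_i),\OO_C\bigr)\to\Ext^1(f^*L_Y,\OO_C)
\]
is a complete obstruction space for the deformation functor.

There is then a canonical injection $(\mathfrak a/\mathfrak m\mathfrak a)^\vee\to\mathrm{Ob}$ \cite{FM98}. It is $\Gamma$-equivariant, because the obstruction classes are functorial. By Proposition \ref{obstruction}, $\mathfrak a$ is generated by power series of positive weight. Every monomial in such a series contains a variable of positive weight.
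\end{proof}

\subsection{The attracting sets}

The scheme $M$ is a closed subscheme of a space $\M_{0,n}(\pr(V),d)$, which is normal and projective \cite{FP97}. By Sumihiro's theorem \cite{Sum74}, $M$ embeds equivariantly in the projective space of a representation $V'=\bigoplus_kV'_k$. The points of $M$ whose limit lies in $\pr(V'_k)$ form the set
\[
M_k=M\cap\bigl(\pr(V'_{\ge k})\setminus\pr(V'_{>k})\bigr).
\]
On $M_k$ the action extends to a morphism $\aff^1\times M_k\to M_k$, and the limit map is the linear projection.

For a connected component $Z$ of the fixed locus, let $Z^+$ be the set of points with limit in $Z$, with its reduced structure. We call it an \emph{attracting set}. It is a connected component of some $M_k$, and it deformation retracts onto $Z$. In particular, $M$ has a filtration by closed subsets whose successive differences are the attracting sets.

\begin{prop}\label{orbifold}
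Every attracting set has only finite quotient singularities.
\end{prop}

\begin{proof}
Every point of $Z^+$ flows into any neighbourhood of $Z$, so it suffices to consider a point $m\in Z$. We keep the notation $R,A,\mathfrak p$. Let $\Spec\Lambda$ be the intersection of $M$ with a stable standard affine chart of $\pr(V')$ around $m$. Near $m$, the set $Z^+$ is the zero set of the space $\Lambda_{>0}$ spanned by the functions of positive weight.

We claim that $\mathfrak p=\sqrt{\Lambda_{>0}R}$. The ideal $\mathfrak p$ contains every element of positive weight, and it is prime by Corollary \ref{regular}. This gives one inclusion. Conversely, a variable $\xi$ of positive weight is a root of the monic polynomial $\prod_{a\in A}(X-a\xi)$. The other coefficients of this polynomial are elements of positive weight in $R^A=\widehat\OO_{M,m}$. They are limits of elements of $\Lambda_{>0}$, so they lie in the ideal $\Lambda_{>0}R^A$, which is closed. This proves the claim.

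Averaging over $A$ shows that $\Lambda_{>0}R\cap R^A=\Lambda_{>0}R^A$. The completion of a reduced local ring of a variety is reduced. Hence
\[
\widehat\OO_{Z^+,m}=R^A\big/\sqrt{\Lambda_{>0}R^A}=R^A/(\mathfrak p\cap R^A)=(R/\mathfrak p)^A .
\]
By Corollary \ref{regular}, this is the completed local ring of a quotient singularity. By Artin approximation \cite{Art69}, the analytic germ of $Z^+$ at $m$ is that singularity.
\end{proof}

\begin{thm}\label{purity}
Let $Y$ be a variety of Schubert type. For all $n$ and $\beta$, the space $\M_{0,n}(Y,\beta)$ is pure. So is every locally closed subset which is a union of attracting sets.
\end{thm}

\begin{proof}
By Proposition \ref{orbifold}, an attracting set $Z^+$ is a connected rational homology manifold, say of complex dimension $e$. Poincar\'e duality and the retraction onto $Z$ give an isomorphism of mixed Hodge structures
\[
H^i_c(Z^+)\cong H^{2e-i}(Z)^\vee(-e).
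\]
For any variety, $H^j_c$ has weights $\le j$ \cite{PS08}. So the left side has weights $\le i$. Since $Z$ is projective, the right side has weights $\ge i$. Hence $Z^+$ is pure.

Let $X$ be a locally closed union of attracting sets. It contains an attracting set $Z^+$ which is open in $X$. The exact sequence $H^i_c(Z^+)\to H^i_c(X)\to H^i_c(X\setminus Z^+)$ proves the theorem by induction on the number of attracting sets.
\end{proof}

\begin{cor}\label{consequences}
Let $Y$ be a variety of Schubert type.
\begin{enumerate}
\item[(i)] Every fibre of $\ev_{n+1}\colon\M_{0,n+1}(Y,\beta)\to Y$ is pure.
\item[(ii)] Let $Y'\subseteq Y$ be a closed union of orbits, and let $M'\subseteq M$ be the locus of maps with image in $Y'$. Then $H^*(M)\to H^*(M')$ is surjective.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The evaluation map is equivariant, and it is constant on each fixed component. By Lemma \ref{slice}(i), the preimage of an orbit $O$ is a union of attracting sets, so it is pure. The orbit is an affine space, and the orbit map $U\to O$ has a section. Hence this preimage is the product of $O$ with a fibre.

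(ii) Let $f$ be a stable map with limit $f_0$. If the image of $f$ contains a point $p\notin Y'$, then the image of $f_0$ contains the fixed point $\lim tp\notin Y'$. Conversely, $f\in M'$ implies $f_0\in M'$. Thus $f\notin M'$ if and only if $f_0$ passes through a fixed point outside $Y'$. On the fixed locus this condition is closed, being an incidence condition, and it is open, since $M'$ is closed. So $M'$ and $M\setminus M'$ are unions of attracting sets. The connecting maps $H^i(M')\to H^{i+1}_c(M\setminus M')$ vanish by purity.
\end{proof}

By (ii) and \cite{Opr06b}, the cohomology of $\M_{0,n}(Y,\beta)$ consists of restrictions of tautological classes when $Y$ is a Schubert variety of finite type $A$.

\begin{cor}\label{cycles}
The homology of $\M_{0,n}(Y_\Omega,\beta)$ is spanned by algebraic cycles.
\end{cor}

\begin{proof}
Choose the cocharacter generically, so that its fixed locus in $M$ is $M^T$. The variety $Y_\Omega$ has finitely many $T$-fixed points and $T$-stable curves. By Kontsevich's description of fixed stable maps \cite{Kon95}, $M^T$ is covered by the images of finitely many finite morphisms from products of spaces $\M_{0,k}$. Each $Z^+$ is normal and connected, so $Z^+$ and $Z$ are irreducible. Hence one such product $\widetilde Z$ surjects onto $Z$.

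Let $X$ be an irreducible component of $\widetilde Z\times_ZZ^+$ for which the finite map $h\colon X\to Z^+$ is surjective. Every Borel--Moore homology class of $Z^+$ has the form $a\cap[Z^+]$ with $a\in H^*(Z)$, and
\[
\deg(h)\;a\cap[Z^+]=h_*\bigl(h^*a\cap[X]\bigr).
\]
The ring $H^*(\widetilde Z)$ is generated by divisor classes \cite{Kee92}, so the right side is algebraic. The localization sequences in Borel--Moore homology complete the proof.
\end{proof}

\begin{rmk}\label{nonexample}
A torus action with finitely many fixed points does not suffice for purity. The threefold $\{x_0y_0^2+x_1y_1^2+x_2y_2^2=0\}\subset\pr^2\times\pr^2$ is smooth and Fano, and has such an action. A curve of bidegree $(0,1)$ on it is a line in the $y$-plane together with a diagonal conic containing that line. The conic exists exactly when the line passes through a coordinate point, and it is then unique. The space of these curves is therefore homeomorphic to a triangle of lines, and its $H^1$ is nonzero of weight $0$.
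\end{rmk}

\section{Spaces of morphisms from $\pr^1$ to Schubert varieties}\label{morphisms}

From now on $Y=Y_\Omega\subseteq G/P$. The groups, highest weight modules and Schubert varieties have standard models over $\Z$ \cite{Mat89}, which we use to count points.

For $\gamma=\sum_{i\in I}n_i\alpha_i^\vee$ in the coroot lattice, put $|\gamma|=\sum n_i$ and
\[
z^\gamma=\prod_{i\notin J}z_i^{n_i},\qquad e^\gamma=\LL^{|\gamma|}z^\gamma .
\]
We regard $H_2(Y,\Z)$ as a subgroup of $H_2(G/P,\Z)=\bigoplus_{i\notin J}\Z\alpha_i^\vee$.

\subsection{Arcs and the Hecke algebra}

We use the basis $(\tau_u)_{u\in W}$ of the Hecke algebra in which, for a simple reflection $s$,
\begin{equation}\label{hecke}
\tau_u\tau_s=\begin{cases}\tau_{us}&\text{if }us>u,\\
\LL^{-1}\tau_{us}+(1-\LL^{-1})\tau_u&\text{if }us<u.\end{cases}
\end{equation}
Let $v=s_{i_1}\cdots s_{i_\ell}$ be a reduced word for $v\in W^J$, and put $\gamma_j=s_{i_\ell}\cdots s_{i_{j+1}}\alpha_{i_j}^\vee$. These are the elements of the set $\Inv(v)$ of positive coroots that $v$ makes negative. Since $v\in W^J$, each $z^{\gamma_j}$ has positive degree.

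\begin{de}\label{defr}
Let
\[
\Theta_v:=\prod_{j=1}^{\ell}\Bigl(\tau_{s_{i_j}}+(1-\LL^{-1})\frac{e^{\gamma_j}}{1-e^{\gamma_j}}\Bigr),
\]
with the factors ordered from left to right. For $u\in W^J$, let $r_{u,v}\in\mathcal R$ be the sum of the coefficients of the $\tau_{u'}$ in $\Theta_v$, over $u'\in uW_J$.
\end{de}

The series $r_{u,v}$ vanishes unless $u\le v$. We have $r_{v,v}=1$, and $r_{u,v}$ has no constant term for $u\ne v$. Since $\tau_u\mapsto1$ is an algebra homomorphism,
\begin{equation}\label{cv}
c_v:=\sum_ur_{u,v}=\prod_{\gamma\in\Inv(v)}\frac{1-\LL^{-1}e^\gamma}{1-e^\gamma}.
\end{equation}
Up to normalization, the $\Theta_v$ are the Yang--Baxter elements of \cite{LLT97,NN15}, and $c_v$ is the Gindikin--Karpelevich product.

Let $U_v$ be the group generated by the root subgroups of the positive roots that $v^{-1}$ makes negative. It is split unipotent, and it acts simply transitively on $O_v$. Let $K=\F_q(\!(t)\!)$ and $\OO=\F_q[\![t]\!]$. For $g\in U_v(K)$, the point $g\dot vP$ extends to an arc $\Spec\OO\to Y$. We call the image of the closed point the \emph{centre} of $g$.

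Let $\lambda$ be a dominant weight that vanishes on $\alpha_j^\vee$ for $j\in J$, and let $\eta_\lambda$ be a highest weight vector generating its weight space over $\Z$. The coefficient of the extremal vector $\dot v\eta_\lambda$ is a section of the line bundle attached to $\lambda$, and it vanishes nowhere on $O_v$. We define the \emph{order} $\gamma(g)\in H_2(G/P,\Z)$ by requiring that this section vanish to order $\langle\lambda,\gamma(g)\rangle$ along the arc. The order of $g$, and the cell containing its centre, depend only on the coset $U_v(\OO)g$.

The next proposition is a form of the standard computation of intertwining integrals on Iwahori-fixed vectors \cite{Cas80,BN11}. We include the proof, since we need the Kac--Moody case.

\begin{prop}\label{local}
For $u,v\in W^J$, the value of $r_{u,v}$ at $\LL=q$ is the sum of $z^{\gamma(g)}$ over the cosets $g\in U_v(\OO)\backslash U_v(K)$ whose centre lies in $O_u$.
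\end{prop}

\begin{proof}
The cell of $v$ in $G/B$ projects isomorphically onto $O_v$, and the projection is compatible with centres and orders. So we may assume that $P=B$. The sum is an integral for the Haar measure in which $U_v(\OO)$ has mass $1$. In the coordinates
\[
g\dot v=x_{i_1}(a_1)\dot s_{i_1}\cdots x_{i_\ell}(a_\ell)\dot s_{i_\ell},
\]
where the $x_i$ are the simple root subgroups, this measure is $da_1\cdots da_\ell$.

We argue by induction on $\ell$, and show at the same time that $g\dot v=kb$ with $k\in G(\OO)$ and $b\in B(K)$. Given such a decomposition, the centre of $g$ is the reduction of $kB$. Moreover $g\dot v\eta_\lambda=\lambda(b)\,k\eta_\lambda$, the vector $k\eta_\lambda$ is primitive, and the extremal coefficient of $g\dot v\eta_\lambda$ is $1$. Hence the order $\gamma$ of $g$ satisfies
\[
\val\lambda(b)=-\langle\lambda,\gamma\rangle .
\]

Let $s$ be a simple reflection with $vs>v$, with root $\alpha$ and root subgroup $x$. Write $b=x(a_0)\theta b_1$, where $\theta\in T(K)$ and $b_1$ lies in the unipotent radical of the minimal parabolic subgroup of $s$. For $a\in K$ we get
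\[
g\dot v\,x(a)\dot s=k\,x(a')\dot s\,b',\qquad a'=a_0+\alpha(\theta)a,
\]
where $b'\in B(K)$ has torus part $s(\theta)$. In particular, $da=q^{-\langle\alpha,\gamma\rangle}da'$. There are two cases.

Suppose that $a'\in\OO$. The new decomposition is $(k\,x(a')\dot s)\,b'$, and the new order is $s\gamma$. The new centre is equidistributed among the $q$ other rational points of the line of type $s$ through the old centre. Let the old centre lie in $O_u$. If $us>u$, all these points lie in $O_{us}$. If $us<u$, one lies in $O_{us}$ and $q-1$ lie in $O_u$. These are the proportions in \eqref{hecke}.

Suppose that $\val a'=-m<0$. Such elements $a'$ have measure $q^m(1-q^{-1})$. In $SL_2$ we have
\[
x(a')\dot s=\begin{pmatrix}a'&-1\\1&0\end{pmatrix}
=\begin{pmatrix}1&0\\1/a'&1\end{pmatrix}\begin{pmatrix}a'&-1\\0&1/a'\end{pmatrix},
\]
and the first factor reduces to the identity. This gives the new decomposition. The centre is unchanged, and the new order is $s\gamma+m\alpha^\vee$.

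Since $|s\gamma|=|\gamma|-\langle\alpha,\gamma\rangle$, the substitution $z^\gamma\mapsto q^{-\langle\alpha,\gamma\rangle}z^{s\gamma}$ is the same as $e^\gamma\mapsto e^{s\gamma}$. So the generating function for $vs$ is obtained from the one for $v$ by making this substitution and multiplying on the right by
\[
\tau_s+(1-q^{-1})\sum_{m\ge1}e^{m\alpha^\vee}.
\]
The same rule produces $\Theta_{vs}$ from $\Theta_v$.
\end{proof}

It follows that $r_{u,v}$ does not depend on the reduced word. Its coefficients are Laurent polynomials over $\Z$ with integer values at prime powers, so they lie in $\Z[\LL]$.

\subsection{The Euler product}

Let $(x_u)_{u\in\Omega}$ be counting series with constant term $1$, and put $y_v=\sum_ur_{u,v}x_u$. We give a morphism $f\colon\pr^1_{\F_q}\to Y$ of class $\beta$ the weight
\begin{equation}\label{weight}
z^\beta\prod_{\pi}\bigl(\psi_{\deg\pi}\,x_{u(\pi)}\bigr)(q),
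\end{equation}
where $\pi$ runs over the closed points of $\pr^1$ and $O_{u(\pi)}$ is the cell containing $f(\pi)$.

\begin{prop}\label{euler}
The morphisms that send the generic point to $O_v$ have total weight $\LL^{\ell(v)}y_v^{\LL+1}$. If we also require $f(\infty)\in O_u$, and omit the factor at $\infty$ from the product in \eqref{weight}, the total weight is $\LL^{\ell(v)}r_{u,v}\,y_v^{\LL}$.
\end{prop}

\begin{proof}
These morphisms correspond to the elements $g\in U_v(\F_q(t))$. Let $K_\pi\supset\OO_\pi$ be the completions at $\pi$, and consider the map to the restricted product
\[
U_v(\F_q(t))\longrightarrow{\prod_\pi}'\,U_v(\OO_\pi)\backslash U_v(K_\pi).
\]
For the additive group, the corresponding map is surjective by partial fractions. Induction along a central series gives surjectivity for $U_v$. Two elements $g,g'$ have the same image exactly when $g'g^{-1}$ is regular on $\pr^1$, that is, constant. So every fibre has $q^{\ell(v)}$ elements.

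Counting the zeros of the extremal sections shows that the class of the morphism is $\sum_\pi\deg(\pi)\gamma_\pi(g)$, where $\gamma_\pi(g)$ is the order at $\pi$. Also, $f(\pi)$ is the centre of $g$ at $\pi$. The total weight is therefore $q^{\ell(v)}$ times a product of local sums. By Proposition \ref{local} over $\F_{q^d}$, the local sum at a point of degree $d$ is $(\psi_d\,y_v)(q)$. In the second statement, the local sum at $\infty$ is replaced by $r_{u,v}(q)$.
\end{proof}

\section{The Betti numbers of $\M_{0,n}(Y,\beta)$}\label{betti}

\subsection{The recursion}

For $u\in\Omega$, let $\Ph^{\,u}_{n,\beta}$ be the fibre of $\ev_{n+1}\colon\M_{0,n+1}(Y,\beta)\to Y$ over a point of $O_u$. We call the last marking the \emph{root}. The group $\sym_n$ permutes the other markings. The fibre does not depend on the chosen point, because $U_v$ acts transitively on $O_v$ for every $v$, over every field.

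\begin{thm}\label{main}
Let $Y=Y_\Omega$. All the spaces $\M_{0,n}(Y,\beta)$ and $\Ph^{\,u}_{n,\beta}$ are pure Tate. Put
\[
\phi_u=\sum_{n,\beta}\hg\bigl(\Ph^{\,u}_{n,\beta}\bigr)z^\beta,\qquad
a_u=p_1+\phi_u,\qquad y_v=\sum_{u\le v}r_{u,v}(1+a_u).
\]
Then $(\phi_u)_{u\in\Omega}$ is the unique solution without constant terms of the system
\begin{equation}\label{rooted}
\sum_{v\in\Omega}\LL^{\ell(v)-\ell(u)}\,r_{u,v}\,y_v^{\LL}=1+\LL p_1+\LL^2\phi_u\qquad(u\in\Omega),
\end{equation}
and the series $\sum_{n,\beta}\hg\bigl(\M_{0,n}(Y,\beta)\bigr)z^\beta$ is equal to
\begin{equation}\label{unrooted}
\sum_{v\in\Omega}\LL^{\ell(v)}\left(\frac{y_v^{\LL+1}-1}{\LL^3-\LL}-\frac{a_v}{\LL^2-\LL}-\frac{a_v\,a_v}{2(\LL-1)}-\frac{\psi_2\,a_v}{2(\LL+1)}+\frac{\psi_2\,\phi_v-\phi_v\,\phi_v}{2}\right).
\end{equation}
\end{thm}

\begin{proof}
We first prove both formulas for counting series, with $\#_q$ in place of $\hg$. We use \eqref{mass}, and Proposition \ref{euler} with $x_u=1+a_u$.

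Consider a rooted stable map over $\F_q$ whose root is sent to $O_u$. The component containing the root is defined over $\F_q$. It can be identified with $(\pr^1,\infty)$ in $q^2-q$ ways. After such a choice, the stable map is given by a morphism $f\colon\pr^1\to Y$ and by one of the following at each closed point $\pi\in\aff^1$: nothing, a marking, or a rooted stable map over the residue field of $\pi$ whose root is sent to $f(\pi)$. The choices at $\pi$ have total mass $\psi_{\deg\pi}(1+a_{u(\pi)})$.

These data define a stable map unless $f$ is constant and at most one geometric point of $\aff^1$ is special. For each of the $q^{\ell(u)}$ constant maps to $O_u$, the excluded data have mass $1+\LL a_u$. Hence
\[
\LL^{\ell(u)}(\LL^2-\LL)\phi_u=\sum_v\LL^{\ell(v)}r_{u,v}\,y_v^{\LL}-\LL^{\ell(u)}(1+\LL a_u),
\]
which is \eqref{rooted}.

Now consider a stable map over $\F_q$ without a root. Frobenius acts on its dual tree. An automorphism of a finite tree either fixes a nonempty subtree, or has no fixed vertex and reverses exactly one edge. In both cases
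\[
\#\{\text{fixed vertices}\}+\#\{\text{fixed edges}\}-\#\{\text{fixed oriented edges}\}=1 .
\]
We sum the three terms separately over all stable maps.

A fixed vertex is a component defined over $\F_q$, which can be identified with $\pr^1$ in $q^3-q$ ways. We argue as before, now excluding constant maps with at most two special geometric points. The first term contributes
\[
\sum_v\frac{\LL^{\ell(v)}}{\LL^3-\LL}\Bigl(y_v^{\LL+1}-1-(\LL+1)a_v-\frac{\LL^2+\LL}{2}\,a_v\,a_v-\frac{\LL^2-\LL}{2}\,\psi_2\,a_v\Bigr).
\]
A fixed edge is a rational node. Cutting the curve there gives an unordered pair of rooted stable maps through the same rational point of $Y$. They are either both defined over $\F_q$, or conjugate over $\F_{q^2}$. A fixed oriented edge gives an ordered pair defined over $\F_q$. The second and third terms thus contribute
\[
\sum_v\LL^{\ell(v)}\,\frac{\phi_v\,\phi_v+\psi_2\,\phi_v}{2}\qquad\text{and}\qquad\sum_v\LL^{\ell(v)}\phi_v\,\phi_v .
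\]
This proves \eqref{unrooted} for counting series.

Recall that $r_{u,u}=1$ and that the other $r_{u,v}$ have no constant term. So the part of degree $d$ of \eqref{rooted} expresses $\LL^2-\LL$ times the part of degree $d$ of $\phi_u$ in terms of parts of lower degree. The system therefore has a unique solution without constant terms among counting series, and this solution lies in $\mathcal R$. Then \eqref{unrooted} lies in $\mathcal R$ too. The spaces are pure by Theorem \ref{purity} and Corollary \ref{consequences}(i). Lemma \ref{katz} now proves the theorem up to degree $D$, and $D$ was arbitrary.
\end{proof}

\subsection{Flag varieties and affine Grassmannians}

\begin{cor}\label{flags}
Let $Y=G/P$, with $G$ of finite type. Then all the $\phi_u$ are equal to the unique series $\phi$ without constant term such that
\begin{equation}\label{single}
F\cdot(1+p_1+\phi)^{\LL}=1+\LL p_1+\LL^2\phi,
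\end{equation}
where
\[
F=\prod_\gamma\frac{1-\LL^{|\gamma|}z^\gamma}{1-\LL^{|\gamma|+1}z^\gamma}
\]
and $\gamma$ runs over the positive coroots that are not coroots of the Levi subgroup of $P$. Formula \eqref{unrooted} holds with $y_v=c_v(1+p_1+\phi)$.
\end{cor}

\begin{proof}
The $\phi_u$ are equal by homogeneity. Apply \eqref{rooted} to the longest element $u$ of $W^J$, and compute $c_u^{\LL}$ from \eqref{zeta} and \eqref{cv}.
\end{proof}

For $\pr^r$ the product is $(1-\LL z)/(1-\LL^{r+1}z)$. For the Grassmannian of $r$-planes in $\C^k$ it is $\prod_{i=1}^r(1-\LL^iz)/(1-\LL^{k-r+i}z)$. These are the cases treated in \cite{GP06} and \cite{Bag19}.

Now let $G/P$ be the affine Grassmannian of a simply connected, simply laced simple group $G_0$, with Coxeter number $h$ and exponents $m_1,\dots,m_r$. Let $\Ph_{n,d}$ be the space of rooted $n$-pointed stable maps of degree $d$ to $G/P$ that send the root to the base point.

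\begin{cor}\label{affine}
The spaces $\Ph_{n,d}$ are projective and pure Tate. The series $\phi=\sum\hg(\Ph_{n,d})z^d$ is the solution of \eqref{single} for
\[
F=\prod_{k\ge1}\prod_{j=1}^r\frac{1-\LL^{kh-m_j}z^k}{1-\LL^{kh+m_j}z^k}.
\]
\end{cor}

\begin{proof}
Suppose that a stable map of degree $\le D$, over an algebraically closed field, meets $O_u$ and $O_v$. Its limit passes through both $T$-fixed points, and so does a $T$-fixed stable map in the closure of the $T$-orbit of that limit. The two points are therefore joined by a chain of $T$-stable curves of total degree $\le D$. Only finitely many $T$-stable curves of each degree pass through a given fixed point. So for given $u$ there are finitely many possible $v$.

In particular, $\Ph_{n,d}$ is a fibre of an evaluation map for a sufficiently large $Y_\Omega$, and the first assertion follows. By Proposition \ref{euler}, for given $u$ only finitely many $r_{u,v}$ have terms of degree $\le D$. Letting $\Omega$ grow in \eqref{rooted} and using homogeneity, we obtain \eqref{single} with
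\[
F=\sum_{v\in W^J}\LL^{\ell(v)-\ell(u)}r_{u,v}\,c_v^{\LL}
\]
for every $u\in W^J$. Multiply by $\LL^{\ell(u)}$ and sum over $u$, in the ring $\Z[\![\LL,z]\!]$. By \eqref{zeta} and \eqref{cv},
\begin{equation}\label{sumF}
F\sum_{u\in W^J}\LL^{\ell(u)}=\sum_{v\in W^J}\LL^{\ell(v)}c_v^{\LL+1}=\sum_{v\in W^J}\ \prod_{\gamma\in\Inv(v)}\frac{\LL-e^\gamma}{1-\LL e^\gamma}.
\end{equation}
The last sum may be extended to all $v\in W$. Indeed, if $v\notin W^J$, then $\Inv(v)$ contains some $\alpha_j^\vee$ with $j\in J$, and $e^{\alpha_j^\vee}=\LL$.

We now use Macdonald's identity for affine root systems \cite{Mac03}, which rests on Cherednik's constant term theorem \cite{Che95}. Identify roots and coroots, and let $\delta$ be the minimal positive imaginary root. In the form given in \cite[\S3.3 and \S4]{MPW20}, the identity reads
\[
\sum_{v\in W}\ \prod_{\gamma\in\Inv(v)}\frac{\LL-e^\gamma}{1-\LL e^\gamma}
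=\frac{\sum_{v\in W}\LL^{\ell(v)}}{\kappa}\prod_{\gamma>0\text{ real}}\frac{1-e^\gamma}{1-\LL e^\gamma},
\]
where
\[
\kappa=\prod_{k\ge1}\prod_{\alpha}\frac{1-\LL^{|\alpha|}e^{k\delta}}{1-\LL^{|\alpha|-1}e^{k\delta}}\cdot\frac{1-\LL^{|\alpha|}e^{k\delta}}{1-\LL^{|\alpha|+1}e^{k\delta}}
\]
and $\alpha$ runs over the positive roots of $G_0$. It is an identity of power series in $\LL$ and the $e^{\alpha_i}$, so it remains valid for our values of the $e^{\alpha_i}$.

The heights $|\alpha|$ form the union of the lists $1,\dots,m_j$. Hence the factors with $\gamma=\alpha$ have product $\prod_j(1-\LL)/(1-\LL^{m_j+1})$, which is the inverse of $\sum_{v\in W_J}\LL^{\ell(v)}$. Fix $k\ge1$ and put $E=e^{k\delta}=\LL^{kh}z^k$. The roots $k\delta\pm\alpha$ and the $k$-th factor of $\kappa$ contribute, respectively,
\[
\prod_j\frac{(1-\LL E)(1-\LL^{-m_j}E)}{(1-E)(1-\LL^{m_j+1}E)}\qquad\text{and}\qquad
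\prod_j\frac{(1-\LL E)(1-\LL^{m_j}E)}{(1-E)(1-\LL^{m_j+1}E)} .
\]
Dividing these and comparing with \eqref{sumF} gives the stated product.
\end{proof}

For $G_0=SL_2$, the corollary gives $\hg(\Ph_{0,1})=\LL+1$ and
\[
\hg(\Ph_{0,2})=\LL^4+3\LL^3+4\LL^2+2\LL+1 .
\]
Thus Poincar\'e duality fails here, although the target is homogeneous.

\subsection{The Schubert divisor of $G(2,4)$}

Let $Y$ be the Schubert divisor of $G(2,4)$, which is the cone over a smooth quadric surface. Here $J=\{1,3\}$, and $\Omega$ consists of the elements with reduced words $\emptyset$, $2$, $12$, $32$ and $132$. Put $x_u=1+a_u$ and
\[
\epsilon_k=\frac{(\LL-1)\LL^{k-1}z}{1-\LL^kz}.
\]
For example, $\Theta_{132}=(\tau_{s_1}+\epsilon_2)(\tau_{s_3}+\epsilon_2)(\tau_{s_2}+\epsilon_1)$. Definition \ref{defr} gives $y_\emptyset=x_\emptyset$ and
\begin{align*}
y_2&=x_2+\epsilon_1x_\emptyset,\\
y_{i2}&=x_{i2}+\epsilon_2x_2+\epsilon_1(1+\epsilon_2)x_\emptyset\qquad(i=1,3),\\
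y_{132}&=x_{132}+\epsilon_2(x_{12}+x_{32})+\epsilon_2\epsilon_2\,x_2+\epsilon_1(1+\epsilon_2)(1+\epsilon_2)x_\emptyset .
\end{align*}

Set all $p_k=0$. The linear terms of \eqref{rooted} show that the coefficient of $z$ is $\LL^2+2\LL+1$ in $\phi_\emptyset$, and $2\LL+1$ in the other four series. These are the classes of the varieties of lines through the vertex and through a smooth point.

The quadratic terms of the $\phi_u$ cancel from the coefficient of $z^2$ in \eqref{unrooted}. The five cells contribute to this coefficient as follows:
\[
\begin{array}{c|l}
\emptyset&-2\LL^3-2\LL^2-2\LL\\
2&-\LL^3+2\LL^2+3\LL+1\\
12\text{ and }32\text{, each}&\LL^5+2\LL^4+5\LL^3+3\LL^2+\LL\\
132&3\LL^6+5\LL^5+7\LL^4+3\LL^3+\LL^2
\end{array}
\]
Therefore
\[
\hg\bigl(\M_{0,0}(Y,2)\bigr)=3\LL^6+7\LL^5+11\LL^4+10\LL^3+7\LL^2+3\LL+1 .
\]
The even Betti numbers of this space are thus $1,3,7,10,11,7,3$. The top one counts its three components: one for each family of planes in $Y$, and one for the general plane sections of $Y$. As Corollary \ref{consequences}(ii) requires, they are bounded by the even Betti numbers $1,3,7,11,14,14,11,7,3,1$ of $\M_{0,0}(G(2,4),2)$, which were computed in \cite{Lop14,Bag19}.

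\end{document}
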